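# A short barrier proof of the Hu–Qian gradient estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Qian used BMO martingales and quadratic backward stochastic differential equations to obtain the bound $t|\nabla\log u|^2\le4\|\log u_0\|_\infty$ for positive solutions of the heat equation on a complete manifold with $\mathrm{Ric}\ge0$. We prove it by comparing $|\nabla u|$ with one explicit barrier on a compact set. The only inputs are Bochner's formula, Laplacian comparison and the second derivative test. We do not assume that $u$ is bounded.

## 1. Introduction

Let $M$ be a complete connected Riemannian manifold of dimension $n$, and put $\square=\partial_t-\frac12\Delta$. A *solution* is a function $u$ that is smooth on $(0,\infty)\times M$, is continuous up to $t=0$, and satisfies $\square u=0$. Write $u_0=u(0,\cdot)$.

The following contains the main theorem of Hu and Qian [HQ, Theorem 1.1], which is vacuous when $\log u_0$ is unbounded.

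**Theorem 1.** *Suppose $\mathrm{Ric}\ge0$. Every positive solution with $\log u_0$ bounded satisfies*
$$t\,|\nabla\log u|^2\le2\log\frac{\sup u_0}{u}\le4\|\log u_0\|_\infty .$$

### Previous proofs

On a closed manifold this is Hamilton's estimate [H], and his maximum principle proof is already short. The difficulty is noncompactness. Apart from [HQ], the simplest routes I know are the following.

* **Maximum principle.** Kotschwar [K] first proves a separate gradient bound, by applying a cutoff argument to $(4\|u\|_\infty^2+u^2)|\nabla u|^2$. He combines it with Bishop's volume comparison to verify the hypothesis of the Karp–Li integral maximum principle. He then runs Hamilton's computation.
* **Semigroups.** The estimate follows from the reverse logarithmic Sobolev inequality of Bakry and Ledoux [BL2]; see [HQ, Remark 1.2] and [L]. That inequality rests on gradient commutation, $|\nabla P_tg|\le P_t|\nabla g|$. This is itself a global gradient estimate, and it carries the difficulty at infinity.
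* **Martingales.** Hamilton's quantity is a local submartingale along Brownian motion [AT, L]. To make it a true submartingale, Arnaudon and Thalmaier [AT] first bound the gradient by Bismut's formula.

The local cutoff estimates of [SZ, CS] are stated with dimensional constants and do not give the constant 4.

All these arguments concern bounded solutions. To reach every positive solution they also need the Li–Yau uniqueness theorem for nonnegative solutions [LY]. Some such step is unavoidable: for $u_0\equiv1$, Theorem 1 asserts that $u\equiv1$.

### What is new

The inequality is known, and the contribution is the proof. We compare $|\nabla u|$ with
$$\frac{h(u)}{\sqrt t-\varepsilon V(x)},\qquad\text{where }hh''\le-1$$
and $V$ is essentially the distance from a point. The denominator confines the comparison to a compact set that avoids both spatial infinity and $t=0$. One application of the product rule then gives the exact constant. No preliminary gradient bound, integration over $M$, heat semigroup or stochastic calculus is needed.

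Section 3 is the entire proof for bounded solutions, and replaces the arguments listed above. Section 4 replaces the appeal to the uniqueness theorem, and proves the generalized Li–Yau estimate [HQ, Theorem 1.4] on the way. The appendix, which Theorem 1 does not use, applies the same barrier to negative curvature bounds and to subelliptic operators.

The condition on $h$ comes from Bakry and Ledoux [BL1], who use the identity $II''=-1$ for the Gaussian isoperimetric function in a semigroup argument. Barriers that blow up at a boundary are classical; for gradient estimates see, for example, [AT].

## 2. Standard facts

Until the appendix, assume $\mathrm{Ric}\ge0$.

**Bochner's formula.** For a solution $u$ it gives $\square|\nabla u|^2\le-|\nabla^2u|^2\le-\big|\nabla|\nabla u|\big|^2$ wherever $\nabla u\neq0$. Since $\square p^2=2p\,\square p-|\nabla p|^2$, this says
$$\square|\nabla u|\le0\quad\text{wherever }\nabla u\ne0.\tag{1}$$

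**Laplacian comparison.** Fix $o\in M$, and put $\rho=d(o,\cdot)$ and $V=\sqrt{1+\rho^2}$. Then $V\ge1$, its sublevel sets are compact, and $\Delta\rho\le(n-1)/\rho$ gives
$$|\nabla V|\le1,\qquad\Delta V\le n.\tag{2}$$
At a cut point $x$ we use Calabi's device [C]. Replace $\rho$ by $d(o,o')+d(o',\cdot)$, where $o'$ is close to $o$ on a minimizing geodesic from $o$ to $x$. This produces a function $\tilde V\ge V$ that is smooth near $x$, equals $V$ at $x$, and satisfies (2) at $x$.

**The second derivative test.** Let $B>0$. Suppose $q/B$ has a positive maximum $\lambda$ at $(t,x)$, where $t>0$, among nearby points with time at most $t$. Then $q-\lambda B\le0$ with equality at $(t,x)$. So at that point
$$\nabla q=\lambda\nabla B,\qquad\lambda\,\square B\le\square q.\tag{3}$$
Every barrier $B$ below is increasing in $V$, so replacing $V$ by $\tilde V$ preserves the maximum. We may therefore compute as if $V$ were smooth.

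## 3. The proof

**Proposition 2.** *Let $u$ be a solution with values in a compact interval $J$. Let $h\in C^2(J)$ be positive, with $hh''\le-1$. Then $\sqrt t\,|\nabla u|\le h(u)$.*

*Proof.* Fix $T>0$ and a small $\varepsilon>0$. Put
$$\sigma=\sqrt t-\varepsilon V,\qquad\lambda=\max_{\{\sigma\ge0,\ t\le T\}}\frac{\sigma|\nabla u|}{h(u)} .$$
The maximum exists because the set is compact and lies in $\{t\ge\varepsilon^2\}$. On this set, (2) gives
$$|\nabla\sigma|\le\varepsilon,\qquad2\sigma\,\square\sigma=\frac{\sigma}{\sqrt t}+\varepsilon\sigma\Delta V\le1+n\varepsilon\sqrt T.\tag{4}$$

Suppose $\lambda>0$. At a maximum point we then have $\sigma>0$ and $\nabla u\ne0$. By (1) and (3), the function $B=h(u)/\sigma$ satisfies $\square B\le0$ there. The product rule and the equality $\sigma|\nabla u|=\lambda h$ give
$$
\begin{aligned}
0\ge\frac{2\sigma^2\,\square B}{B}
&=-\frac{h''}{h}\sigma^2|\nabla u|^2+\frac{2h'}{h}\,\sigma\nabla u\cdot\nabla\sigma-2\sigma\,\square\sigma-2|\nabla\sigma|^2\\
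&\ge\lambda^2-2\varepsilon\lambda\max_J|h'|-1-n\varepsilon\sqrt T-2\varepsilon^2 .
\end{aligned}\tag{5}
$$
Hence $\limsup_{\varepsilon\to0}\lambda\le1$. Each point of $(0,T]\times M$ lies in $\{\sigma\ge0\}$ for small $\varepsilon$, and $\sigma\to\sqrt t$ there. The claim follows. ∎

**Proof of Theorem 1.** We first check that
$$\inf u_0\le u\le\sup u_0.\tag{6}$$
Since $u$ is bounded below, $w=u+\varepsilon(V+nt)$ attains its minimum on $[0,T]\times M$. By (2) we have $\square w\ge n\varepsilon/2>0$, so the minimum is at $t=0$. Letting $\varepsilon\to0$ gives the lower bound. If $u$ is bounded, the same argument applied to $-u$ gives the upper bound. In general the upper bound is Lemma 4 below.

Now take $A>\sup u_0$ and set $h(r)=rs$, where $s=\sqrt{2\log(A/r)}$. Then
$$h'=s-s^{-1},\qquad hh''=-1-s^{-2}\le-1 .$$
Proposition 2, with $J=[\inf u_0,\sup u_0]$, gives $t|\nabla\log u|^2\le2\log(A/u)$. Let $A\downarrow\sup u_0$. Finally, (6) gives $\log(\sup u_0/u)\le2\|\log u_0\|_\infty$. ∎

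## 4. Solutions not assumed bounded

We first prove the Li–Yau inequality. The differential inequality (7) is due to Li and Yau [LY]. We localize it with the same function $\sigma$.

**Lemma 3.** *Let $u$ be a positive solution and $f=\log u$. Then*
$$|\nabla f|^2-2f_t\le\frac n{t+t_0}$$
*holds with $t_0=0$. It also holds for a given $t_0>0$ if $\nabla u$ and $\Delta u$ are continuous up to $t=0$ and $-\Delta\log u_0\le n/t_0$.*

Taking $t_0=n/C$ gives [HQ, Theorem 1.4]; for $C=0$, let $t_0\to\infty$. Theorem 1 needs only $t_0=0$.

*Proof.* Put $\mathcal L=\square-\nabla f\cdot\nabla$. The equation $2f_t=\Delta f+|\nabla f|^2$ and Bochner's formula give
$$\mathcal Lf_t=0,\qquad\mathcal L|\nabla f|^2=-|\nabla^2f|^2-\mathrm{Ric}(\nabla f,\nabla f)\le-\tfrac1n(\Delta f)^2 .$$
Fix $0<\delta<1$ and let $G=(1-\delta)|\nabla f|^2-2f_t=-\Delta f-\delta|\nabla f|^2$. Then
$$\mathcal LG\le-\tfrac{1-\delta}{n}\big(G+\delta|\nabla f|^2\big)^2.\tag{7}$$

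Put $\sigma=\sqrt{t+t_0}-\varepsilon V$, and let $\lambda$ be the maximum of $\sigma^2G$ on the compact set $\{\sigma\ge0,\ 0\le t\le T\}$. Suppose $\lambda>n$. Then the maximum is at a point with $\sigma>0$ and $t>0$. Write $y=\sigma|\nabla f|$ there.

By (3), $\lambda\mathcal L\sigma^{-2}\le\mathcal LG$. Also $-\sigma^4\mathcal L\sigma^{-2}=2\sigma\mathcal L\sigma+3|\nabla\sigma|^2$. Using (7) and estimating as in (4), we get
$$\tfrac{1-\delta}{n}(\lambda+\delta y^2)^2\le\lambda\big(1+n\varepsilon\sqrt{T+t_0}+2\varepsilon y+3\varepsilon^2\big).\tag{8}$$
Since $(\lambda+\delta y^2)^2\ge\lambda(\lambda+2\delta y^2)$, it follows that
$$\tfrac{1-\delta}{n}\lambda\le1+n\varepsilon\sqrt{T+t_0}+3\varepsilon^2+\Big[2\varepsilon y-\tfrac{2\delta(1-\delta)}{n}y^2\Big].$$
The bracket is at most $n\varepsilon^2/(2\delta(1-\delta))$. Letting $\varepsilon\to0$ gives $(t+t_0)G\le n/(1-\delta)$. Now let $\delta\to0$. ∎

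**Lemma 4.** *Every positive solution satisfies $u\le\sup u_0$.*

*Proof.* Suppose $u(T,x_0)>A>\sup u_0$. By Lemma 3, along a path of speed $v$,
$$\frac{df}{dt}\ge\frac12|\nabla f|^2-\frac n{2t}-v|\nabla f|\ge-\frac{v^2}2-\frac n{2t}.$$
Integrate along a minimizing geodesic from $(t,x)$ to $(5T,o)$. With $c=(5T)^{n/2}u(5T,o)$, this gives
$$u\le c\,t^{-n/2}e^{V^2/(8T)}\qquad(0<t\le T).\tag{9}$$

Take $R>V(x_0)$, and put $r=R-V$ and $B=t^{-n/2}e^{-r^2/(4t)}$. The set $\{u\ge A,\ r\ge0,\ t\le T\}$ is compact and avoids $t=0$. So $(u-A)/B$ attains a positive maximum $\lambda$ on $\{r\ge0,\ 0<t\le T\}$. At a maximum point either $r=0$, or (3) and (2) give
$$0\ge\frac{t\,\square B}{B}=-\frac n2+\frac{r^2}{4t}-\frac{r^2|\nabla V|^2}{8t}+\frac{|\nabla V|^2-r\Delta V}{4}\ge\frac{r^2}{8t}-\frac n2-\frac{nR}4 .$$
In both cases $r^2/(4t)\le n+nR/2$ there. By (9), $\lambda\le c\exp\big(R^2/(8T)+n+nR/2\big)$. Therefore
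$$0<u(T,x_0)-A\le\lambda B(T,x_0)\le c\,T^{-n/2}\exp\Big(\frac{R^2}{8T}+n+\frac{nR}2-\frac{(R-V(x_0))^2}{4T}\Big).$$
The right side tends to $0$ as $R\to\infty$, a contradiction. ∎

This completes the proof of Theorem 1. For earlier uniqueness results under growth bounds that, like (9), are singular at $t=0$, see [CK, HL].

## Appendix. The same barrier in two other settings

For $K\ge0$ let $\tau(t)=(1-e^{-Kt})/K$, read as $t$ when $K=0$.

**Theorem 5.** *Let $u$ be a positive solution with $\log u_0$ bounded. Then*
$$\tau(t)\,|\nabla\log u|^2\le2\log\frac{\sup u_0}{u}\le4\|\log u_0\|_\infty$$
*in each of the following settings.*

*(a) $M$ is complete and $\mathrm{Ric}\ge-K$.*

*(b) $M=\mathbb R^n$, the operator $\frac12\Delta$ is replaced by $L=\frac12\sum_{\alpha=1}^mA_\alpha^2+A_0$, and $\nabla$ is replaced by $(A_1,\dots,A_m)$. The vector fields are smooth with bounded derivatives and satisfy Conditions 3.2 and 3.3 of [HQ], with $K=C_1+C_2$. The solution $u$ is bounded.*

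Part (b) is [HQ, Theorem 3.8], with $t$ denoting elapsed time, for bounded solutions. That is the class in which the BSDE argument of [HQ] operates, and I make no claim about unbounded solutions in (b). The two conditions are used only through their sum, which is (11) below.

*Proof.* Put $p=|\nabla u|$. We check below that in both settings there are a constant $b>0$ and a function $V\ge1$ with compact sublevel sets such that
$$|\nabla V|\le1,\qquad-2\,\square V\le b,\qquad\square p\le\tfrac K2p\ \text{ where }p>0.\tag{10}$$
Run the proof of Proposition 2 with $\sigma=\sqrt\tau-\varepsilon V$. At the maximum point we now have $2\sigma^2\square B/B\le K\sigma^2\le K\tau$ and $2\sigma\square\sigma\le\tau'+b\varepsilon\sqrt T$. Since $\tau'+K\tau=1$, the inequality for $\lambda$ in (5) is unchanged, except that $b$ replaces $n$. The rest of Section 3 then proves the theorem for bounded $u$.

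*(a)* Bochner's formula and Laplacian comparison give (10) with the same $V$ and $b=n+\sqrt{(n-1)K}$. It remains to extend Lemma 4.

In the proof of Lemma 3 take $\delta=\frac12$ and $t_0=0$. The right side of (8) gains at most $KTy^2/2$. If $\lambda\ge2nKT$, half of the cross term $\lambda y^2/(2n)$ on the left absorbs this, and the other half handles $2\varepsilon\lambda y$ as before. Hence $tG\le2n\max(1,Kt)$.

On $(0,9T]$ we therefore have $f_t\ge\frac14|\nabla f|^2-N/t$, where $N=n\max(1,9KT)$. Integrating to $(9T,o)$ gives (9) with $t^{-N}$ in place of $t^{-n/2}$. Make the same change in $B$. Then $r^2/(4t)\le2N+bR/2$ at the maximum point, and the same contradiction follows.

*(b)* The fields grow at most linearly and have bounded derivatives. So $V=1+\kappa\log(1+|x|^2)$ satisfies the first two bounds in (10) for small $\kappa>0$. For the third bound we use Bakry's self-improvement argument [B].

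Put $z_\alpha=A_\alpha u$, $U_{\alpha\beta}=A_\beta A_\alpha u$ and $c_{\alpha\beta}=[A_\beta,A_\alpha]u=U_{\alpha\beta}-U_{\beta\alpha}$. Add Conditions 3.2 and 3.3, taking $\xi=du$. This gives, for all covectors $\theta_1,\dots,\theta_m$,
$$
\begin{aligned}
Q(\theta):={}&\sum_{\alpha,\beta}\big(\theta_\beta(A_\alpha)+c_{\alpha\beta}\big)^2+2\sum_{\alpha,\beta}z_\alpha\,\theta_\beta([A_\beta,A_\alpha])\\
&+\sum_\alpha z_\alpha\Big(\sum_\beta[A_\beta,[A_\beta,A_\alpha]]+2[A_0,A_\alpha]\Big)u\ \ge\ -Kp^2 .
\end{aligned}\tag{11}
$$
We have $-\square z_\alpha=[L,A_\alpha]u$ and $[A_\beta^2,A_\alpha]=2[A_\beta,A_\alpha]A_\beta+[A_\beta,[A_\beta,A_\alpha]]$. Together these give $Q(dz)=-\square p^2$.

At a point where $p>0$, put
$$e=z/p,\qquad\omega_\beta=A_\beta p=\sum_\alpha e_\alpha U_{\alpha\beta},\qquad S_{\alpha\beta}=\tfrac12(e_\alpha\omega_\beta+e_\beta\omega_\alpha).$$
Change $\theta_\beta$ from $dz_\beta$ to $dz_\beta-\frac12(e_\beta\,dp+\omega_\beta\,du/p)$. The first sum in (11) changes by $|S|^2-\sum e_\alpha\omega_\beta(U_{\alpha\beta}+U_{\beta\alpha})$. By antisymmetry of the bracket, the second changes by $-\sum e_\alpha\omega_\beta c_{\alpha\beta}$. The total change is $|S|^2-2|\omega|^2\le-|\omega|^2$. Thus
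$$-Kp^2\le-\square p^2-|\omega|^2=-2p\,\square p,$$
which is the third bound in (10). ∎

**The constant in [HQ, Theorem 4.1].** That theorem is printed with the factor $2K/(1-e^{-Kt/2})$, whereas (a) gives $4K/(1-e^{-Kt})$. The two agree as $K\to0$, but for $K>0$ the printed factor is too small.

To see this, take hyperbolic space of dimension $k+1$ and curvature $-1/k$, so that $K=1$. Let $r$ be the signed distance to a totally geodesic hyperplane. The function
$$F_k(r)=c_k\int_{-\infty}^r\cosh^{-k}(s/\sqrt k)\,ds,\qquad\text{normalized by }F_k(\infty)=1,$$
is harmonic. For $a>0$, apply the printed bound to the stationary solution $(F_k+a)/\sqrt{a(1+a)}$ and let $t\to\infty$. This gives
$$\big(F_k'/(F_k+a)\big)^2\le\log(1+1/a).$$
Since $\cosh^k(s/\sqrt k)\ge1+s^2/2$, dominated convergence as $k\to\infty$ gives the same inequality for the standard normal distribution function $\Phi$. Now take $a=\Phi(r)/9$ and let $r\to-\infty$. The left side is asymptotic to $0.81\,r^2$ and the right side to $r^2/2$, a contradiction.
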